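# Algorithmic Cooling of Spins: Near-Optimal Polarization with a Constant Number of Gates per Reset

Claude

*Autonomous unpublished manuscript*

**Algorithmic cooling raises the polarization of a spin by alternating logic gates with resets in a heat bath. Its costs are the numbers of spins, of resets and of gates. Practicable algorithms use simple gates but waste spins and resets, while the optimal partner pairing algorithm has no known efficient circuit. Here we show that the three costs can be optimized together. For every number of spins, every number of resets and every bath temperature, a fraction $1-\eta$ of the optimal polarization is reached with $O(\log(1/\eta))$ nearest-neighbour gates per reset, plus an overhead that depends only on $\eta$. No extra spins or resets are used. In particular, at high temperature an $M$-fold gain is obtained with $\log_2M+O(1)$ spins, $(1+\eta)\frac{\pi}{2}M^2$ resets and $O(M^2)$ gates. Each count matches a lower bound, including the constant $\pi/2$. The proof identifies cooling with a gambling game that has integer stakes and a deadline.**

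The signal in nuclear magnetic resonance is proportional to the polarization bias of the observed spins. A spin of bias $\epsilon$ is a bit that equals 0 with probability $p=(1+\epsilon)/2$ and 1 with probability $q=(1-\epsilon)/2$. Unitary operations on $n$ such spins raise the bias of one of them by a factor of order $\sqrt n$ at most [1,2]. Boykin et al. [3] overcame this limit by letting heated spins relax in a bath. Fernandez, Lloyd, Mor and Roychowdhury [4] adapted the idea to short molecules. Their practicable algorithm PAC2 reaches a gain $M=(3/2)^J$ with $2J+1\approx3.42\log_2M$ spins and $3^J\approx M^{2.71}$ resets.

We use the standard ideal model. A line of $n\ge2$ spins starts completely mixed. A *reset* replaces the first spin by an independent spin of bias $\epsilon$. The other spins do not relax, and form a register with $D=2^{n-1}$ levels. A *gate* is a unitary on two neighbouring spins, and a *round* is a reset followed by gates. We write $\beta^*$ for the largest bias that a register spin can reach with $T$ resets and unlimited gates.

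Work after [4] went in two directions. The Fibonacci and semi-optimal algorithms [5,6] keep three-bit gates and save spins, but need even more resets for large $M$. The partner pairing algorithm (PPA) of Schulman, Mor and Weinstein [5] sorts all populations after each reset and attains $\beta^*$. Its limiting bias is known [7,8], and entropy arguments show that a gain $M$ needs at least $M^2$ resets [9]. However, no efficient circuits are known for its sorting steps [6,9], and numerical evidence suggests that a single step can need exponentially many gates in $n$ [10].

The closest earlier work is the two-sort algorithm (TSAC) of Raeisi, Kieferová and Mosca [10]. It repeats one permutation, built from $O(n^2)$ gates, and has the same limit as the PPA. It approaches that limit more slowly, however $n$ is chosen (Supplementary Information C).

Here we obtain nearly the performance of the PPA, at a cost per reset that does not grow with the molecule.

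**Theorem.** *There are absolute constants $C$ and $c$ with the following property. For all $n\ge2$, $T\ge1$, $0<\epsilon<1$ and $0<\eta\le1/2$, there is a fixed circuit on $n$ spins, with at most $T$ resets and at most*

$$C\,T\log(1/\eta)+\eta^{-c} \tag{1}$$

*gates, that brings a register spin to a bias of at least $(1-\eta)\beta^*$.*

The table gives the resulting cost of a gain $M$, for fixed $\eta$, as $M\to\infty$ with $M\epsilon\to0$. The entries are derived in Supplementary Information B, C and F.

| Algorithm | Spins | Resets | Gates |
|---|---|---|---|
| PAC2 [4] | $3.42\log_2M$ | $M^{2.71}$ | at least one per reset |
| PPA [5] | $\log_2M+O(1)$ | optimal for given $n$ | $O(M^3\log^3M)$, by generic synthesis |
| TSAC [10] | $\log_2M+O(1)$ | $O(M^2)$, at least $1.97M^2$ | $O(M^2\log^2M)$, between arbitrary spins |
| This work | $\log_2M+O(1)$ | $(1+\eta)\frac\pi2M^2$ | $O(M^2)$ |
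| Lower bound | $\log_2M+2$ | $\frac\pi2M^2-1$ | $\frac\pi2M^2-1$ |

The constant $\pi/2$ agrees with the simulations in [6], where the PPA needed 6456 resets for a gain of 64 on 11 spins. For comparison, $\frac\pi2\cdot64^2\approx6434$.

We first describe a simple algorithm that is optimal up to constant factors. Read the register as an integer $x$, with the most significant bit as the target. Let $W_v$ act on the number formed by the $v$ lowest bits. It subtracts one if the reset bit is 0 and adds one if the reset bit is 1. If the result would be out of range, it flips the reset bit instead. On the register, $W_{n-1}$ has the same effect as the TSAC step.

Let $\nu(t)$ be the number of times that 2 divides $t$. In round $t$, *ruler cooling* applies $W_v$ with

$$v=\min\{n-1,\;2\nu(t)+2\}. \tag{2}$$

Half of the rounds use a single three-bit operation, and long carries are rare, as in oblivious simulations of Turing machines [11]. The total number of gates is $O(T)$. To leading order in $\epsilon$, the gain satisfies

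$$M\ \ge\ 2^{n-2}\left[1-\tfrac32\exp\left(-\frac{2T}{3\cdot4^{n-2}}\right)\right]. \tag{3}$$

Thus 7 spins and 3200 resets give a gain of at least 26. PAC2 needs 17 spins and 6561 resets for a gain of 25.6.

To reach the optimum we use a game. A gambler holds an integer fortune $k\in[0,D]$, initially $D/2$. In each of $T$ rounds she stakes an integer $j$ with $0\le j\le\min(k,D-k)$. She wins $j$ with probability $p$ and otherwise loses $j$. If $F$ is the largest possible expected sum of her stakes, then

$$\beta^*=2\epsilon F/D. \tag{4}$$

TSAC always stakes one unit, which is best when there is no deadline [12]. With a deadline, the stake must depend on the fortune and on the time left. We show that it can be held constant on large cells of fortunes and for long epochs. Each epoch of our algorithm then has three parts:

1. An in-place division re-encodes the register, so that a step of one represents a step of $j$, where $j$ is the stake of the cell.
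2. Many rounds apply the same short operation $W_\ell$, with $\ell=O(\log(1/\eta))$.
3. The remainders are shifted cyclically, the division is undone, and one carry round is performed on a schedule like (2).

The theorem is asymptotic. Our proof gives a very large exponent $c$, so for short molecules the relevant result is (3). We do not know whether the factor $\log(1/\eta)$ is necessary. Gate errors and relaxation of the register are not treated, nor are baths that allow more general operations than a reset [13,14].

---

# Supplementary Material

## A. Cooling as a game with integer stakes

**Proof of (4).** Let $\lambda_1\ge\dots\ge\lambda_D$ be the eigenvalues of the register after $t$ rounds, and let $V_t(k)=\lambda_1+\dots+\lambda_k$. After the next reset the molecule has eigenvalues $p\lambda_i$ and $q\lambda_i$. The $2k$ largest consist of $k+j$ of the first kind and $k-j$ of the second, for some $j\ge0$. A $k$-dimensional subspace of the register corresponds to a $2k$-dimensional subspace of the molecule. Ky Fan's maximum principle therefore gives

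$$V_{t+1}(k)\le\max_{0\le j\le\min(k,D-k)}\big[pV_t(k+j)+qV_t(k-j)\big],\qquad V_0(k)=k/D .$$

Sorting gives equality for all $k$ at once, and the right side is monotone in $V_t$. This is the optimality of the PPA [5].

With equality, the recursion is the dynamic programming equation for the largest value of $\mathbb E X_T/D$, where $X_T$ is the gambler's final fortune. Since $\beta^*=2V_T(D/2)-1$ and $\mathbb EX_T-D/2=\epsilon\,\mathbb E\sum j$, we obtain (4). ∎

Particular circuits also correspond to strategies, by a duality of Siegmund's type [15]. Let $Q(k)=\Pr(x<k)$. A round that applies $W_v$ gives

$$Q_{\rm new}(k)=\begin{cases}Q(k)&\text{if }2^v\text{ divides }k,\\ pQ(k+1)+qQ(k-1)&\text{otherwise.}\end{cases} \tag{5}$$

Expand the final value of $Q(D/2)$ by (5), starting from the last round. The result describes a gambler who meets the rounds in reverse order and stakes 0 or 1. The bias is $2\epsilon/D$ times her expected total stake.

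We shall also allow *fair roundings* between rounds. These replace the fortune $k$ by one of two integers $k_-<k<k_+$ in $[0,D]$, preserving its mean.

**Lemma 1.** *For any strategy and initial fortune, with fair roundings allowed, $\mathbb E\sum j^2\le D^2$. The expected number of departures from any given fortune $k$ is at most $2D$.*

*Proof.* A stake $j$ raises $X^2$ by $j^2+2\epsilon jX\ge j^2$ on average, and a rounding does not lower it on average. This gives the first bound. The function $(X-k)^+$ is convex and increasing, so no move lowers its mean. A departure from $k$ raises its mean by at least $1/2$, and its value never exceeds $D$. ∎

**Lemma 2.** *Let $\sigma$ be an integer stopping time whose conditional expected remaining duration is always at most $K$. Then $\mathbb E(\sigma-T)^+\le e^{-T/K}\,\mathbb E\sigma$.*

*Proof.* The quantity $R_t=\mathbb E(\sigma-t)^+$ satisfies $R_t\le K\Pr(\sigma>t)=K(R_t-R_{t+1})$. ∎

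## B. Limits set by space and by time

**Space.** The limiting bias found in [7,8] is $\beta_\infty=\tanh\big(\tfrac D2\operatorname{artanh}\epsilon\big)$. We need the finite-time form

$$(1-e^{-T/D^2})\,\beta_\infty\le\beta^*\le\beta_\infty. \tag{6}$$

Put $\theta=q/p$ and $R(k)=(1-\theta^k)/(1-\theta^D)\ge k/D$. For integers $j\ge0$ we have $p\theta^j+q\theta^{-j}\ge1$, with equality at $j=0,1$. So $R(X_t)$ is a supermartingale, and $\beta^*\le2R(D/2)-1=\beta_\infty$.

Now stake one unit until the time $\sigma$ at which the fortune reaches 0 or $D$. Then $R(X_t)$ is a martingale, so $\beta_\infty=(2\epsilon/D)\,\mathbb E\sigma$. The total stake in $T$ rounds is $\sigma-(\sigma-T)^+$. Lemmas 1 and 2, with $K=D^2$, give the lower bound. By (5), TSAC itself satisfies this lower bound.

**Time.** Let $b_1,\dots,b_T=\pm1$ be independent with mean $\epsilon$, and put $\mu(T)=\mathbb E\operatorname{sgn}\sum b_i$. For $0<\delta<1/3$,

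$$\beta^*\le\mu(T),\qquad\text{and}\qquad\beta^*\ge(1-3\delta)\,\mu(T)\quad\text{if }D^2\ge9T/\delta^3. \tag{7}$$

The upper bound is the known limit for unitary compression of $T$ spins (see, e.g., [16]). In the game, $X_T/D$ is a $[0,1]$-valued function of the outcomes $b_i$, with mean $1/2$ for fair coins. By the Neyman–Pearson lemma, its biased mean is at most that of $\varphi=(1+\operatorname{sgn}\sum b_i)/2$.

For the lower bound we round the classical strategy for real stakes [17]. Subscripts on $\mathbb E$ indicate the bias of the coins. Put $a=1+\frac12\sqrt{T/\delta}$, so that $2a\le\delta D$, and let

$$Y_t=a+(D-2a)\,\mathbb E_0[\varphi\mid b_1,\dots,b_t].$$

Then $Y_0=D/2$ and $Y_{t+1}-Y_t=y_tb_{t+1}$, where $y_t\ge0$ is determined by the past. Round $y_t$ randomly to an adjacent integer $j_t$ with mean $y_t$. The error $Z_t=\sum_{s<t}(j_s-y_s)b_{s+1}$ is a martingale with variance at most $T/4$.

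Stake $j_t$ until the first time $\zeta$ at which $|Z_\zeta|>a-1$, and nothing afterwards. These stakes are legal, because either outcome leaves the fortune $Y+Z$ in $[0,D]$. Kolmogorov's inequality gives $\Pr(\zeta<T)\le\delta$. The expected profit is

$$\mathbb EY_{\min(\zeta,T)}-Y_0=\tfrac12(D-2a)\mu(T)-\mathbb E\big[(Y_T-Y_\zeta)\mathbf 1_{\zeta<T}\big].$$

Condition on the past at time $\zeta$. Since $\varphi$ is increasing,

$$\mathbb E_\epsilon\varphi-\mathbb E_0\varphi\le\mathbb E_\epsilon\varphi-\mathbb E_{-\epsilon}\varphi\le\mu(T).$$

The last step holds because $\mu(T)$ is the total variation distance between $T$ coins of bias $\epsilon$ and $T$ coins of bias $-\epsilon$. Hence $\beta^*\ge(1-\delta)(1-2\delta)\mu(T)$, which proves (7).

**The cost of a gain $M$.** For even $T$ we have $\mu(T)=\mu(T-1)$. For odd $T$, differentiating in $\epsilon$ gives

$$\mu(T)=c_T\int_0^\epsilon(1-s^2)^{(T-1)/2}ds,\qquad c_T=\frac{T}{2^{T-1}}\binom{T-1}{(T-1)/2}.$$

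Wallis' inequalities give $\sqrt{2T/\pi}\le c_T\le\sqrt{2(T+1)/\pi}$. A gain $M$ therefore needs at least $\frac\pi2M^2-1$ resets. It needs as many gates, since a reset that is not directly followed by a gate can be deleted. By (6) it also needs $M\le D/2$, that is, $n\ge\log_2M+2$.

Conversely, let $T=\lfloor(1+\eta)\frac\pi2M^2\rfloor$, with $M\to\infty$ and $M\epsilon\to0$. Then $\mu(T)=(\sqrt{1+\eta}+o(1))M\epsilon$. Apply (7) and the Theorem, with both accuracies set to small multiples of $\eta$. This gives a gain $M$ on $\log_2M+\frac32\log_2(1/\eta)+O(1)$ spins.

The same argument covers a fixed final bias $\beta<1$ as $\epsilon\to0$. By the central limit theorem, the optimal number of resets is then $(2+o(1))(\operatorname{erf}^{-1}\beta)^2/\epsilon^2$.

## C. Ruler cooling, and comparison with the two-sort algorithm

This section alone works to leading order in $\epsilon$. The gain is then $2/D$ times the expected total stake with fair coins.

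**Proof of (3).** By (2) and (5), the gambler follows a simple random walk with delays. Each stay at $k$, including the round of departure, lasts at most

$$2^{\lfloor\nu(k)/2\rfloor}=1+\sum_{e\ge1}2^{e-1}\,\mathbf 1[4^e\text{ divides }k]$$

rounds. After $T$ rounds, let her continue with unit stakes until the absorption time $\sigma$.

From any starting point $i$, the expected number of departures from multiples of $4^e$ is at most $D^2/4^{e+1}$. Indeed, it is zero if $4^e\ge D$. Otherwise it is the linear interpolation of $i(D-i)/4^e$ between those multiples, since that function vanishes at 0 and $D$ and has second difference $-2$ at the multiples and 0 elsewhere.

Lemma 2 therefore applies with

$$K=\frac{D^2}4\Big(1+\sum_{e\ge1}2^{-e-1}\Big)=\frac{3D^2}8.$$

The expected total stake until absorption is $D^2/4$. The part placed after round $T$ is $\mathbb E(\sigma-T)^+\le Ke^{-T/K}$. This gives (3). ∎

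**The speed of TSAC.** Put $a=D/2$ and $\tau=T/a^2$. The gain of TSAC is $M=\mathbb E\min(\sigma,T)/a\le\min(a,T/a)$, where $\sigma$ is the absorption time of the undelayed walk. Thus $T\ge2M^2$ unless $\frac12\le\tau\le2$.

In that range, as $M\to\infty$, the variable $\sigma/a^2$ converges to the exit time of Brownian motion from $[-1,1]$. With $y=\pi^2\tau/8$, the standard series for this exit time gives

$$\frac Ma=1-\frac{32}{\pi^3}\sum_{i\ge0}\frac{(-1)^i\,e^{-(2i+1)^2y}}{(2i+1)^3}+o(1)\le1-e^{-y}+o(1).$$

Since $(1-e^{-y})^2\le0.41y$, TSAC needs at least $1.97M^2$ resets for large $M$, for every $n$.

## D. A smooth approximation to the optimal game

We now prove the Theorem. All implied constants are absolute.

### D.1 Reducing the parameters

Let $\delta\le1/36$ be a small constant multiple of $\eta$, and let $N$ be the power of two in $[\delta^{-4},2\delta^{-4})$. We may leave spins and resets unused, so we make three successive changes.

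1. If $D$ exceeds the least power of two whose square is at least $9T/\delta^3$, lower it to that value. By (7), $\beta^*$ loses at most a fraction $3\delta$. In either case we now have $T\ge\delta^3D^2/36\ge D^2/N$.
2. If $\epsilon D>N$, lower $D$ until $1/\delta\le\epsilon D<2/\delta$. This divides $D$ by at least $1/(2\delta^3)$, so now $T\ge D^2/\delta$. By (6), the new $\beta^*$ is at least $1-3\delta$.
3. If $T>ND^2$, lower $T$ to $ND^2$. By (6), $\beta^*$ loses at most a fraction $e^{-N}$.

At a relative cost of $O(\delta)$, we have arranged that

$$D^2/N\le T\le ND^2,\qquad\epsilon D\le N,\qquad F\ge D^2/(4N^2). \tag{8}$$

The last inequality follows from (4) and (6), because $\tanh y$ and $1-e^{-y}$ are both at least $y/(1+y)$. It now suffices to reach an expected total stake of $F-O(D^2/N^3)$.

If $D<N^{125}$, then $T\le N^{251}$ and we run the PPA itself. This takes $N^{O(1)}$ gates (Supplementary Information F). From now on $D\ge N^{125}$, and we set

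$$J=N^4,\quad U=N^{16},\quad H=N^{30},\quad m=N^{47},\quad L=2^\ell=N^{60},\quad d=D/N^{12},\quad\gamma=N^{16}/D.$$

Here $J$ will be the largest stake, $H$ the number of cells and $m$ the length of an epoch. Note that $\epsilon J\le\gamma=J/d$.

### D.2 The approximate value

We define a function $f_t(k)$, for real $t\ge0$ and integers $0\le k\le D$, that approximates the best total stake with $t$ rounds left. Write

$$P(k)=1+\epsilon[f(k)-f(k-1)],\qquad\bar P(k)=\tfrac12[P(k)+P(k+1)],$$

and $\Delta f(k)=f(k+1)-2f(k)+f(k-1)$. Set $f_0=0$ and $f_t(0)=f_t(D)=0$. For $0<k<D$, let

$$\dot f(k)=\max_{j=1,\dots,J}\Big[j\bar P(k)+\tfrac12j^2\Delta f(k)\Big]. \tag{9}$$

This system is globally Lipschitz, so it has a unique solution. While all $P(k)$ are positive, we can write

$$\dot f(k)=\bar P(k)\,\Phi(g_k),\qquad g_k=-\frac{\Delta f(k)}{\bar P(k)},\qquad\Phi(g)=\max_{j=1,\dots,J}\big(j-\tfrac12j^2g\big).$$

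The function $\Phi$ falls from $\Phi(0)=J$ to $\Phi(2)=0$, with slopes between $-J^2/2$ and $-1/2$. We put $g_0=g_D=2$. The best stake is determined by $g_k$, and the next lemma shows that $g_k$ varies slowly.

**Lemma 3.** *At all times, $0\le g_k\le2$, $0<P(k)\le3N$ and $|\dot P(k)|\le2\epsilon JP(k)$. For $d\le k\le D-d$, both $|g_k-g_{k-1}|$ and $|\dot g_k|$ are $O(\gamma)$.*

*Proof.* The definitions give $P(k)=\bar P(k)(1+\epsilon g_k/2)$ and $P(k+1)=\bar P(k)(1-\epsilon g_k/2)$. Put

$$A(g)=\frac{\Phi(g)}{1+\epsilon g/2},\qquad B(g)=\frac{\Phi(g)}{1-\epsilon g/2},\qquad\Psi_k=A(g_k)-B(g_{k-1}).$$

Then $\dot P(k)=\epsilon\Psi_kP(k)$. Differentiating $\ln[P(k)/P(k+1)]=2\operatorname{artanh}(\epsilon g_k/2)$ gives the closed system

$$\dot g_k=(1-\epsilon^2g_k^2/4)(\Psi_k-\Psi_{k+1}). \tag{10}$$

Since $\epsilon(J+1)\le1$, both $A$ and $B$ decrease from $J$ to 0 on $[0,2]$. Hence

$$\Psi_k-\Psi_{k+1}=A(g_k)+B(g_k)-B(g_{k-1})-A(g_{k+1})$$

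is nonnegative at $g_k=0$ and nonpositive at $g_k=2$. So the solution stays in the cube $[0,2]^{D-1}$. It follows that $|\Psi_k|\le2J$, and $P$ stays positive for all time.

Next, $0\le P(k)-P(k+1)\le2\epsilon P(k)$ and $\sum_kP(k)=D$. Thus $P(D)\le1$ and $P(k)\le1+2\epsilon D\le3N$.

The right side of (10) is nondecreasing in $g_{k-1}$ and $g_{k+1}$. Kamke's comparison theorem [18] states that a Lipschitz system in which each derivative is nondecreasing in the other variables preserves the coordinatewise order of solutions. Our solution starts at the least point of the cube, so $g(s)\ge g(0)$, and hence $g(t+s)\ge g(t)$. Therefore $\dot g_k\ge0$, which means that $\Psi_k$ is nonincreasing in $k$.

Finally, put $w_k=\Phi(g_k)\in[0,J]$, so that $w_0=w_D=0$. We have

$$\Psi_k\le w_k-w_{k-1}\le\Psi_k+3\epsilon J. \tag{11}$$

Sum (11) over the indices up to $k$, and over those from $k$ on. The monotonicity of $\Psi$ gives

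$$-\frac J{D-k+1}-3\epsilon J\le\Psi_k\le\frac Jk .$$

For $d\le k\le D-d$, equation (10) now gives $\dot g_k=O(\gamma)$. Likewise, (11) gives $|g_k-g_{k-1}|\le2|w_k-w_{k-1}|=O(\gamma)$. ∎

### D.3 Comparison with the game

For a legal stake $j$ at fortune $k$, with $t+1$ rounds left, define the residual

$$r_t(k,j)=j+pf_t(k+j)+qf_t(k-j)-f_{t+1}(k).$$

For any strategy without roundings, telescoping gives

$$\mathbb E\sum j=f_T(D/2)+\mathbb E\sum r. \tag{12}$$

The residual vanishes at $k=0$ and $k=D$. Elsewhere it equals

$$\frac12\sum_{i=k-j+1}^{k+j}P(i)-\frac12\sum_{|i|<j}(j-|i|)\,g_{k+i}\bar P(k+i)-\int_t^{t+1}\bar P(k)\Phi(g_k)\,ds,$$

where the sums are evaluated at time $t$. Lemma 3 yields three estimates.

- **(a)** For every legal stake, $r\le3Nj$.
- **(b)** For $j\le J$, $|r|=O(NJ^2)=O(N^9)$.
- **(c)** For $1\le j\le J$ and $2d\le k\le D-2d$,
$$r=\bar P(k)\big[j-\tfrac12j^2g_k-\Phi(g_k)\big]+O(NJ^3\gamma).$$

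For (c), note that over the positions and times involved, $P$ changes by a factor $1+O(\epsilon J)$ and $g$ changes by $O(J\gamma)$.

Apply (12) to an optimal strategy. By (a), zero stakes contribute at most 0. By (a) and Lemma 1, stakes above $J$ contribute at most $3ND^2/J$. By (b) and Lemma 1, the other stakes placed within $2d$ of an end contribute $O(dDN^9)$. The bracket in (c) is never positive, so the remaining stakes contribute at most $O(TNJ^3\gamma)=O(N^{30}D)$. Thus

$$F\le f_T(D/2)+O(D^2/N^3). \tag{13}$$

## E. The near-optimal algorithm

Round $T$ down to a multiple of $m$. This lowers $f_T$ by at most $3NJm$, so (13) still holds for the original $F$. Split the rounds into epochs of length $m$, numbered $i=1,2,\dots$.

The top $\log_2H$ bits of $x$ divide the levels into $H$ *cells*. In epoch $i$, the stake of a cell is a value of $j$ that attains the maximum in (9) at the centre of the cell, at time $(i-1)m$.

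Divide each cell into segments of $UL$ consecutive levels. In a cell of stake $j$, each segment starts with $\lfloor U/j\rfloor$ *full blocks* of $jL$ levels. The rest of the segment forms fewer than $J$ *leftover blocks* of $L$ levels, which are given stake 1.

A position in a block of stake $j$ can be written in two ways:

$$\rho L+a=ja'+\rho',\qquad0\le\rho,\rho'<j,\quad0\le a,a'<L.$$

The number $a$ occupies the $\ell$ lowest bits. The next $\log_2U$ bits hold $\rho$ plus an offset that identifies the block within its segment. Let DIVIDE be the permutation that replaces $(\rho,a)$ by $(\rho',a')$ in every block.

Epoch $i$ consists of the following steps.

1. Apply DIVIDE.
2. Perform $m-1$ *ordinary rounds*, each applying $W_\ell$.
3. In each full block, add $s$ to $\rho'$ modulo $j$, where $s$ is chosen uniformly and independently for each cell and epoch. Then undo DIVIDE.
4. Perform one *carry round*, applying $W_v$ with $v=\min\{\log_2D,\ \ell+2\nu(i)+2\}$.

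We bound the bias averaged over the shifts $s$. Some fixed choice of shifts does at least as well, and that choice is the circuit of the Theorem.

**The corresponding strategy.** The *grid* of a block of stake $j$ consists of the points at distances $0,j,\dots,Lj$ from its start. In the original encoding, an ordinary round replaces $Q(k)$ by $pQ(k+j)+qQ(k-j)$ at interior grid points. It leaves $Q$ unchanged at the ends of the block. Step 3 makes $\rho'$ uniform, so it replaces $Q$ by its linear interpolation between grid points.

The gambler therefore meets the epochs in reverse order. In each epoch she first plays the carry round as in (5). She is then rounded fairly to the grid. For $m-1$ rounds she places the stake of her block, except that she stakes zero at its ends. Roundings preserve her mean fortune, so the bias is again $2\epsilon/D$ times her expected total stake.

Equation (12) acquires one extra term for each rounding. This term is $O(NJ^2)=O(N^9)$ in absolute value, since $|\Delta f|\le6N$.

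**Exceptional moves.** Each of the following moves contributes $O(N^9)$ in absolute value to (12). We show that their expected number is $O(D^2/N^{12})$.

- *Carry rounds and roundings.* There are at most $2T/m$ of them.
- *Nonzero stakes in leftover blocks, or within $2d$ of 0 or $D$.* Leftover blocks always lie in the last $JL$ levels of a segment. So these stakes are placed from a fixed set of $O(DJ/U+d)=O(D/N^{12})$ fortunes, and Lemma 1 applies.
- *Zero stakes at $0<k<D$.* These occur only at multiples of $L$. There are $D/(2^{e+1}L)$ fortunes with $\nu(k)=\ell+e$. The carry round moves such a fortune whenever $\nu(i)\ge\lfloor e/2\rfloor$, so a stay there lasts at most $m2^{\lfloor e/2\rfloor}$ rounds. By Lemma 1, each fortune has at most $2D+1$ stays on average. The expected number of these zero stakes is therefore at most
$$(2D+1)\frac{Dm}L\sum_{e\ge0}2^{\lfloor e/2\rfloor-e-1}=O(D^2/N^{13}).$$

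**All other rounds.** At fortunes 0 and $D$ the residual vanishes. In each remaining round (c) applies, and the stake is optimal for the value of $g$ at the centre of the cell at the start of the epoch. Since $m\le D/H\le d$, Lemma 3 shows that this value differs from the current $g_k$ by $O(\gamma D/H)=O(N^{-14})$. The bracket in (c) is thus at least $-O(J^2N^{-14})$, and $r\ge-O(N^{-5})$. There are at most $T\le ND^2$ such rounds.

Adding the contributions and using (13), we get

$$\mathbb E\sum j\ \ge\ f_T(D/2)-O(D^2/N^3)\ \ge\ F-O(D^2/N^3).$$

By (8), this is at least $(1-O(1/N))F$. Including the losses of D.1, the bias is at least $(1-O(\delta))\beta^*\ge(1-\eta)\beta^*$.

## F. Details of the gate counts

**Generic synthesis.** A NOT with $w-1$ controls can be built from $O(w^2)$ two-spin gates without extra spins [19]. Every transposition of $w$-bit strings is conjugate to such a gate by $O(w)$ NOT and CNOT gates. Including the SWAP gates needed on a line, any permutation of $w$ adjacent bits costs $O(2^ww^3)$ gates. This covers the case $D<N^{125}$ and the PPA entry of the table.

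**The operation $W_v$.** Treat the reset bit $b$ as an extra top bit above the $v$ lowest bits. Complement the $v$ bits if $b=0$. Add one to the $(v+1)$-bit number, modulo $2^{v+1}$. Complement the $v$ bits again if the new top bit is 0. This sequence is $W_v$. The increment consists of $v+1$ multiply controlled NOT gates. So $W_v$ costs $O(w^4)$ gates when its bits lie among the first $w$ spins.

**Ruler cooling.** Place the bits after the reset spin in order of increasing significance. At most $T/2^e$ rounds have $\nu(t)=e$. The total cost is $T\sum_e2^{-e}\,O((e+1)^4)=O(T)$.

**Carry rounds.** For the near-optimal algorithm, place the reset spin first, then the top $\log_2H$ bits, then the other bits in order of increasing significance. The carry round of epoch $i$ costs $O((\nu(i)+\log N)^4)$ gates. The sum over all epochs is $O((T/m)\log^4N)=O(T)$. All other operations involve only the first $O(\log N)$ spins.

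**Division.** DIVIDE is long division by $j$. Process the bits $\alpha$ of $a$ from the most significant down. At each bit, replace $(\rho,\alpha)$ by $(\tilde\rho,\tilde\alpha)$, where

$$2\rho+\alpha=j\tilde\alpha+\tilde\rho,\qquad0\le\tilde\rho<j.$$

This is a permutation of $\{0,\dots,j-1\}\times\{0,1\}$, so it needs no clean workspace. Including its controls, it acts on $\log_2(2HU)$ bits. The shift in step 3 acts on $\log_2(HU)$ bits. By generic synthesis, steps 1 and 3 cost $HU(\log N)^{O(1)}=O(m)$ gates per epoch.

**Ordinary rounds.** We increment the $(\ell+1)$-bit number $y$ using borrowed bits, by a variant of Gidney's method [20]. Borrow the next $\ell+2$ register bits, and read them as an $(\ell+1)$-bit number $z$ and a bit $\kappa$. They exist because $D\ge4L^2$.

The ripple-carry adder of [21] maps $y$ to $y+z+\kappa$ modulo $2^{\ell+1}$, and restores $z$ and $\kappa$. When $y$ and $z$ are interleaved, it uses $O(\ell)$ operations on adjacent triples. Apply the adder, complement $z$, apply the adder again, and restore $z$. The result is $y+2\kappa-1$. Complementing $y$ before and after this sequence when $\kappa=0$ gives $y+1$, whatever the borrowed bits hold.

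The interleaving is set up and undone once per epoch, with $O(\log^2N)$ SWAP gates. Each controlled complement costs $O(\ell)$ gates, by carrying the control along the line. An ordinary round therefore costs $O(\ell)=O(\log N)$ gates.

In total, the circuit has $O(T\log N)$ gates when $D\ge N^{125}$, and $N^{O(1)}$ gates otherwise. Since $N=O(\eta^{-4})$, this gives (1) and completes the proof of the Theorem. ∎

## References

1. O. W. Sørensen, Polarization transfer experiments in high-resolution NMR spectroscopy. *Prog. NMR Spectrosc.* **21**, 503 (1989).
2. L. J. Schulman and U. Vazirani, Molecular scale heat engines and scalable quantum computation. *Proc. 31st ACM STOC*, 322 (1999).
3. P. O. Boykin, T. Mor, V. Roychowdhury, F. Vatan and R. Vrijen, Algorithmic cooling and scalable NMR quantum computers. *Proc. Natl. Acad. Sci.* **99**, 3388 (2002).
4. J. M. Fernandez, S. Lloyd, T. Mor and V. Roychowdhury, Algorithmic cooling of spins: a practicable method for increasing polarization. arXiv:quant-ph/0401135 (2004).
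5. L. J. Schulman, T. Mor and Y. Weinstein, Physical limits of heat-bath algorithmic cooling. *Phys. Rev. Lett.* **94**, 120501 (2005); *SIAM J. Comput.* **36**, 1729 (2007).
6. Y. Elias, T. Mor and Y. Weinstein, Semi-optimal practicable algorithmic cooling. arXiv:1110.5892 (2011).
7. S. Raeisi and M. Mosca, Asymptotic bound for heat-bath algorithmic cooling. *Phys. Rev. Lett.* **114**, 100404 (2015).
8. N. A. Rodríguez-Briones and R. Laflamme, Achievable polarization for heat-bath algorithmic cooling. *Phys. Rev. Lett.* **116**, 170501 (2016).
9. G. Brassard, Y. Elias, T. Mor and Y. Weinstein, Prospects and limitations of algorithmic cooling. arXiv:1404.6824 (2014).
10. S. Raeisi, M. Kieferová and M. Mosca, Novel technique for robust optimal algorithmic cooling. arXiv:1902.04439 (2019).
11. N. Pippenger and M. J. Fischer, Relations among complexity measures. *J. ACM* **26**, 361 (1979).
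12. S. M. Ross, Dynamic programming and gambling models. *Adv. Appl. Probab.* **6**, 593 (1974).
13. N. A. Rodríguez-Briones et al., Heat-bath algorithmic cooling with correlated qubit-environment interactions. *New J. Phys.* **19**, 113047 (2017).
14. Á. M. Alhambra, M. Lostaglio and C. Perry, Heat-bath algorithmic cooling with optimal thermalization strategies. *Quantum* **3**, 188 (2019).
15. D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. *Ann. Probab.* **4**, 914 (1976).
16. J. Lin, N. A. Rodríguez-Briones, E. Martín-Martínez and R. Laflamme, Thermodynamic analysis of algorithmic cooling protocols: efficiency metrics and improved designs. arXiv:2402.11832 (2024).
17. L. Breiman, Optimal gambling systems for favorable games. *Proc. Fourth Berkeley Symp.* **1**, 65 (1961).
18. H. L. Smith, *Monotone Dynamical Systems*, Chapter 3 (American Mathematical Society, 1995).
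19. A. Barenco et al., Elementary gates for quantum computation. *Phys. Rev. A* **52**, 3457 (1995).
20. C. Gidney, Factoring with $n+2$ clean qubits and $n-1$ dirty qubits. arXiv:1706.07884 (2017).
21. S. A. Cuccaro, T. G. Draper, S. A. Kutin and D. P. Moulton, A new quantum ripple-carry addition circuit. arXiv:quant-ph/0410184 (2004).
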